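\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[top=1.3in,bottom=1.1in,left=1.3in,right=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cCFK}{\mathcal{CFK}}
\newcommand{\frI}{\mathfrak{I}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\frP}{\mathfrak{P}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\scU}{\mathscr{U}}
\newcommand{\scV}{\mathscr{V}}
\newcommand{\SF}{\mathit{SF}}
\newcommand{\Hh}{\widehat{H}}
\renewcommand{\d}{\partial}
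\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\title[Homology cobordism modulo Seifert spaces]{A short proof that the homology cobordism group has infinite rank modulo Seifert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hendricks, Hom, Stoffregen and Zemke that an explicit infinite family of homology spheres is linearly independent in the homology cobordism group modulo Seifert fibered spaces.
\end{abstract}

\maketitle

\section{Introduction}

Integer homology 3-spheres, taken up to homology cobordism, form a group $\Theta^3_\Z$ under connected sum. Much of what is known about this group comes from computing Floer-theoretic invariants of Seifert fibered spaces, so one would like to know how much of the group these spaces account for.

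Some families of manifolds account for all of it: each class has an irreducible representative by Livingston \cite{Liv}, and a hyperbolic one by Myers \cite{Myers}. Seifert spaces behave differently. Classes with no Seifert representative were found by Fr{\o}yshov (unpublished), Lin \cite{Lin}, Stoffregen \cite{Sto}, and Nozaki--Sato--Taniguchi \cite{NST}. Hendricks, Hom, Stoffregen and Zemke then showed in \cite{HHSZsurgery} that the subgroup $\Theta_{\SF}$ generated by Seifert spaces is proper, and in \cite{HHSZquotient} that the quotient has infinite rank. The purpose of this paper is to give a simpler proof of the latter result.

\begin{thm}\label{thm:main}
The homology spheres
\[
Y_n=S^3_{+1}(T_{2,3}\,\#\,{-2}T_{2n,2n+1}\,\#\,T_{2n,4n+1}),\qquad n\ge 3,
\]
are linearly independent in $\Theta^3_\Z/\Theta_{\SF}$. In particular, those with $n$ odd span a subgroup isomorphic to $\Z^\infty$.
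\end{thm}

The second sentence is \cite[Theorem 1.1]{HHSZquotient}. The parity of $n$ plays no role in our argument.

Like the original proof, ours uses involutive Heegaard Floer homology \cite{HM}, which gives a homomorphism $h$ from $\Theta^3_\Z$ to the group $\frI$ of local equivalence classes of iota-complexes. In \cite{HHSZquotient}, the almost local equivalence class of $h(Y_n)$ is found by splitting three successive tensor products by explicit changes of basis, the first of which involves eleven families of generators. An induction on further changes of basis then puts every linear combination of these classes into the standard form of Dai--Hom--Stoffregen--Truong \cite{DHST}, and the classification theorem of \cite{DHST} finishes the proof.

We do not split any of these tensor products, and we use neither almost local equivalence nor its classification. The argument has three steps:
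\begin{enumerate}
\item We regard the three torus knot complexes as resolutions of monomial ideals $I$, $I^2$ and $\frm$. With the obvious reflection as its involution, the resulting model for $h(Y_n)$ has a retract with five generators, and both maps are given by short formulas.
\item The true involution differs from the reflection by correction terms, which come from the connected sum formula. A grading argument shows that they do not affect the relations we need, so we never compute them.
\item We define an increasing chain of submonoids of $\frI$ by elementary conditions on $\widehat{\mathit{HF}}$. The classes $-h(Y_n)$ enter this chain at distinct stages, none of which is a stage where one of the generators of $h(\Theta_{\SF})$ enters. Independence follows by looking at the dominant term of a relation.
\end{enumerate}
The results we quote are the staircase description of torus knots, the connected sum and surgery formulas, and the description of $h(\Theta_{\SF})$ by Dai and Stoffregen \cite{DS}. They are stated in Section~\ref{sec:background}, and the original proof depends on all of them as well.

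Several ingredients have precedents. The five-generator complex is the one found in \cite{HHSZquotient}, written in a symmetric basis, and the ``central square'' below is the box that appears there. Viewing staircases as free resolutions follows Borodzik--Liu--Zemke \cite{BLZ}. Dai--Mallick--Stoffregen \cite[Section 6]{DMS} treat an equivariant version of $2T_{2n,2n+1}$ by writing down local maps in both directions. The last step is in the spirit of Hom's use of Archimedean classes \cite{Hom} and of the independence proofs in \cite{Sto,DM}, and our conditions were suggested by the first few parameters of a standard complex in \cite{DHST}.

\begin{rem}
As in \cite{HHSZquotient}, one may replace $\Theta_{\SF}$ by the span of the almost-rational plumbed homology spheres, since the two subgroups have the same image under $h$ \cite[Theorem 1.1]{DS}.
\end{rem}

Mares, Nozaki and Taniguchi \cite{MNT} recently used instanton theory and simplicial volume to show that even graph manifolds fail to generate $\Theta^3_\Z$. Their obstruction vanishes on the $Y_n$, which are graph manifolds.

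\subsection*{Organization} Section~\ref{sec:background} collects the background. Section~\ref{sec:computation} carries out the first two steps. Section~\ref{sec:tensor} introduces the submonoids and proves Theorem~\ref{thm:main}.

\section{Background on involutive Heegaard Floer homology}\label{sec:background}

Throughout, $\bF=\Z/2$ and $U$ is a variable of degree $-2$.

\begin{define}
An \emph{iota-complex} is a finitely generated, free, $\Z$-graded chain complex $C$ over $\bF[U]$ with $U^{-1}H_*(C)\cong\bF[U,U^{-1}]$, together with a grading-preserving chain map $\iota$ such that $\iota^2\simeq\id$. A \emph{local map} is a grading-preserving chain map which commutes with $\iota$ up to homotopy and induces an isomorphism on $U^{-1}H_*$. Two iota-complexes are \emph{locally equivalent} if there are local maps between them in both directions.
\end{define}

We identify complexes which differ by an overall grading shift. By \cite[Theorem 1.8 and Section 8]{HMZ}, the local equivalence classes form an abelian group $\frI$, with sum $(C\otimes C',\iota\otimes\iota')$ and with inverse the dual complex $C^\vee$, and $h(Y)=[(\mathit{CF}^-(Y),\iota)]$ defines a homomorphism $h\colon\Theta^3_\Z\to\frI$.

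For $i\ge1$, let $X_i$ be the iota-complex with basis $x,\bar x,y$ in which $\d y=U^i(x+\bar x)$, and $\iota$ exchanges $x$ with $\bar x$ and fixes $y$. It represents $h(\Sigma(2i+1,4i+1,4i+3))$; see \cite[Section 2]{DHST}.

\begin{thm}[{\cite[Theorem 1.1]{DS}}]\label{thm:DS}
The subgroup $h(\Theta_{\SF})\subseteq\frI$ is spanned by the $X_i$, $i\ge1$.
\end{thm}

\subsection{Homology modulo $U$}
For an iota-complex $C$, put $\Hh(C)=H_*(C/UC)$ and let $\pi\colon H_*(C)\to\Hh(C)$ be reduction. On $\Hh(C)$ we have the map $\omega=1+\iota$, the Bockstein $\beta[c]=[U^{-1}\d c]$, and the subspaces
\[
B_k=\pi\big(\ker(U^k\colon H_*(C)\to H_*(C))\big),\qquad k\ge1.
\]
They satisfy $\omega^2=0$, $\beta\pi=0$, and $\im\beta=B_1\subseteq B_2\subseteq\cdots$. The module $H_*(C)/\Tors$ is free of rank one. If $\xi\in H_*(C)$ generates it, we call $\pi(\xi)$ a \emph{tower class}. None of these notions refers to the grading. We will use the following elementary properties.

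\begin{enumerate}[label=(H\arabic*)]
\item\label{H:maps} A chain map commutes with $\beta$ and preserves each $B_k$. If it induces an isomorphism on $H_*/\Tors$, it also preserves tower classes. This applies to $\iota$, and to the two maps in a local equivalence, whose composite is a nonzero degree zero endomorphism of $H_*/\Tors\cong\bF[U]$.
\item\label{H:tensor} By the K\"unneth theorem, $\Hh(C\otimes C')=\Hh(C)\otimes_\bF\Hh(C')$, and $\beta$ acts as a derivation. A product of two tower classes is a tower class. The product of a tower class and an element of $B_k$, in either order, lies in $B_k$.
\item\label{H:dual} Under the pairing between $\Hh(C^\vee)$ and $\Hh(C)$, each of $\omega$ and $\beta$ is its own adjoint. By the universal coefficient theorem, two tower classes pair to $1$.
\end{enumerate}

\subsection{Involutive knot Floer homology}\label{subsec:knots}
Let $R=\bF[\scU,\scV]$ and $U=\scU\scV$. The knot Floer complex $\cCFK(K)$ is a finitely generated free complex over $R$. It has an Alexander grading $A$, with $A(\scU)=-1$ and $A(\scV)=1$. It also carries a chain map $\iota_K$ which negates $A$ and interchanges the actions of $\scU$ and $\scV$.

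Suppose that $K$ is a positive torus knot, with Alexander polynomial
\[
1-t^{a_0}+t^{a_0+b_0}-t^{a_0+b_0+a_1}+\cdots+t^{a_0+b_0+\cdots+a_{r-1}+b_{r-1}}.
\]
By \cite{OS} and \cite[Section 7]{HM}, $\cCFK(K)$ is modeled by the \emph{staircase} with basis $v_0,\dots,v_r$, $e_0,\dots,e_{r-1}$ and differential
\[
\d e_i=\scU^{a_i}v_i+\scV^{b_i}v_{i+1},
\]
and $\iota_K$ is the reflection $v_i\mapsto v_{r-i}$, $e_i\mapsto e_{r-1-i}$. The mirror $-K$ is modeled by the dual complex with the dual reflection. The augmentation
\[
v_i\longmapsto \scU^{a_0+\cdots+a_{i-1}}\scV^{b_i+\cdots+b_{r-1}},\qquad e_i\longmapsto0,
\]
makes the staircase a free resolution of the ideal $I(K)\subseteq R$ minimally generated by these monomials. It preserves $A$, and it carries the reflection to the symmetry $\scU\leftrightarrow\scV$.

By \cite[Theorem 1.1]{Zem}, a connected sum $K_1\#K_2$ is modeled by $\cCFK(K_1)\otimes_R\cCFK(K_2)$ with the map
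\begin{equation}\label{eq:sum}
\iota_{K_1}\otimes\iota_{K_2}+\Phi\iota_{K_1}\otimes\Psi\iota_{K_2}.
\end{equation}
Here $\Phi$ and $\Psi$ are obtained by differentiating the matrix of $\d$ with respect to $\scU$ and $\scV$, respectively.

\subsection{The surgery formula}
We write $A_0(\,\cdot\,)$ for the summand in Alexander grading zero, regarded as a complex over $\bF[U]$.

\begin{thm}[{\cite[Theorem 1.6]{HHSZsurgery}}]\label{thm:surgery}
For a knot $K\subset S^3$, the pair $(A_0(\cCFK(K)),\iota_K)$ is an iota-complex representing $h(S^3_{+1}(K))$.
\end{thm}

\section{The iota-complex of $Y_n$}\label{sec:computation}

Fix $n\ge3$. Let $\cC$, $\cD$ and $\cT$ be the staircases of $T_{2n,2n+1}$, $T_{2n,4n+1}$ and $T_{2,3}$. By Section~\ref{subsec:knots} and Theorem~\ref{thm:surgery}, the class $h(Y_n)$ is represented by
\[
E=A_0(\cC^\vee\otimes\cC^\vee\otimes\cD\otimes\cT)=A_0\big(\Hom_R(\cC\otimes\cC,\cD\otimes\cT)\big),
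\]
with the map $\iota$ obtained by iterating \eqref{eq:sum}. All that we need to know about $E$ is contained in the following statement.

\begin{prop}\label{prop:relations}
The iota-complex $(E,\iota)$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{rel:a} There are $w_0,w_1\in\Hh(E)$ such that $\omega w_0$ is a tower class, $\omega w_1=\beta w_0$, and $w_1$ is represented by a chain whose boundary lies in $U^{n-1}E$.
\item\label{rel:b} There are $x,y\in\Hh(E^\vee)$ such that $x$ is a tower class, $\omega x=\beta y$, and $\omega y\in B_{n-1}$.
\end{enumerate}
\end{prop}

In each staircase, give the $v_i$ \emph{height} $0$ and the $e_i$ height $1$, and let $R$ have height $0$. Heights add under tensor product and change sign under duality, so $E$ is supported in heights $-2,\dots,2$. In this section, subscripts on complexes and on homology groups refer to height.

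Let $\tau$ be the tensor product of the four reflections. It is a chain involution preserving height. Since $\d$, $\Phi$ and $\Psi$ all lower height by one, \eqref{eq:sum} gives
\begin{equation}\label{eq:epsilon}
\iota=\tau+\epsilon,\qquad\text{where $\epsilon$ is a chain map lowering height by at least two.}
\end{equation}
We first study $(E,\tau)$, and return to $\epsilon$ in Section~\ref{subsec:corrections}. A bar will denote the action of the reflection, or of $\scU\leftrightarrow\scV$, on any complex or module. On homomorphisms it acts by $\bar\phi(z)=\overline{\phi(\bar z)}$.

\subsection{The ideals of two families of torus knots}
Put $I=I(T_{2n,2n+1})$ and $\frm=I(T_{2,3})=(\scU,\scV)$, and let $c_i=i(i+1)/2$.

\begin{lem}\label{lem:ideals}
The minimal generators of $I$ are $m_i=\scU^{c_i}\scV^{c_{2n-1-i}}$ for $0\le i\le 2n-1$, and $I(T_{2n,4n+1})=I^2$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
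\item if $U^j\in\frm I^2$, then $j>n^2$;
\item if $\scU^nU^j$ or $\scV^nU^j$ lies in $I^2$, then $j\ge n^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The Alexander polynomial of $T_{p,kp+1}$ is $(1-t)\sum t^s$, where $s$ runs over the semigroup generated by $p$ and $kp+1$. For $0\le j<p$, the integer $ip+j$ lies in this semigroup exactly when $kj\le i$. Hence
\[
a_i=\lfloor i/k\rfloor+1,\qquad b_i=p-a_i,\qquad 0\le i<k(p-1).
\]
Take $p=2n$. For $k=1$ we obtain the $m_i$. For $k=2$ each step occurs twice, so the generators are
\[
m_0^2,\ m_0m_1,\ m_1^2,\ m_1m_2,\ \dots,\ m_{2n-1}^2.
\]
These generate $I^2$: since the sequence $c_i$ is convex, $m_{i+1}m_{j-1}$ divides $m_im_j$ whenever $j\ge i+2$.

The middle term of this list is $m_{n-1}m_n=U^{n^2}$. It is a minimal generator, which proves (i). It and all earlier terms are divisible by $\scV^{n^2}$, while $m_n^2$ and all later terms are divisible by $\scU^{n^2+n}$. This proves (ii) for $\scU^nU^j$, and the other case is symmetric.
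\end{proof}

We can now replace $\cD\otimes\cT$ by a module. Put $N=I^2\otimes_R\frm$, in height zero, and
\[
E'=A_0\big(\Hom_R(\cC\otimes\cC,N)\big).
\]

\begin{lem}\label{lem:module}
The augmentations induce a quasi-isomorphism $\alpha\colon E\to E'$ commuting with $\tau$. Furthermore, $H_k(E)=0$ for $k>0$, and $U$ annihilates the torsion submodule of $H_0(E)$.
\end{lem}

\begin{proof}
Since $\cD$ is free, $\cD\otimes\cT\to\cD\otimes\frm$ is a quasi-isomorphism. The target is a subcomplex of $\cD$, so it has no cycles in height one, and its homology is $N$. Applying $\Hom_R(\cC\otimes\cC,-)$ preserves quasi-isomorphisms, which proves the first claim.

The complex $E'$ vanishes in positive heights, so $H_k(E)=0$ for $k>0$ and $H_0(E)$ embeds in $E'_0$. It remains to see that $U$ annihilates the torsion of $N$. If $\sum r_i\otimes r_i'\in N$ is torsion, then $\sum r_ir_i'=0$ in $R$, and so $U\sum r_i\otimes r_i'=(\sum r_ir_i')\otimes U=0$.
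\end{proof}

\subsection{A retract with five generators}
Let $F$ be the free complex over $\bF[U]$ with generators $f_0,\bar f_0$ in height $0$, generators $f_1,\bar f_1$ in height $-1$, and a generator $f_2=\bar f_2$ in height $-2$, with differential
\[
\d f_0=\d\bar f_0=U(f_1+\bar f_1),\qquad \d f_1=\d\bar f_1=U^{n-1}f_2,
\]
and with $\tau$ acting by the bar. Note that $f_0+\bar f_0$ generates $H_*(F)/\Tors$.

\begin{lem}\label{lem:retract}
There are chain maps $\sigma\colon F\to E'$ and $\rho\colon E'\to F$ which preserve height, commute with $\tau$, and satisfy $\rho\sigma=\id$.
\end{lem}

\begin{proof}
Picture $\cC$ as a subdivided interval and $\cC\otimes\cC$ as a subdivided square. The map $\sigma$ comes from cutting this square in half, and $\rho$ comes from restricting to the central square of the subdivision.

Write $e=e_{n-1}$ for the central edge of $\cC$, and put $v=v_{n-1}$ and $m=m_{n-1}$. Then $\bar e=e$, $\bar v=v_n$, $\bar m=m_n$, and
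\[
\d e=\scU^nv+\scV^n\bar v,\qquad \scU^nm=\scV^n\bar m,\qquad m\bar m=U^{n^2}.
\]
The Alexander gradings are $A(e)=0$ and $A(v)=A(m)=n$.

\emph{The map $\sigma$.} Define $\lambda,\kappa\in\Hom_R(\cC,I)$ by $\lambda(v_i)=m_i$ for $i<n$ and $\kappa(e)=\bar m$, each map being zero on all other basis elements. Then $\lambda(\d e_i)=0$ unless $e_i=e$, and so
\[
\d\lambda=\d\bar\lambda=\scV^n\kappa=\scU^n\bar\kappa,\qquad\d\kappa=0.
\]
For $\phi,\psi\in\Hom_R(\cC,I)$, let $\phi\cdot\psi\colon\cC\otimes\cC\to I^2$ be the map $z\otimes z'\mapsto\phi(z)\psi(z')$. Put
\[
g_0=\lambda\cdot(\lambda+\bar\lambda),\qquad g_1=\kappa\cdot\lambda,\qquad g_2=\kappa\cdot\bar\kappa=\bar g_2.
\]
These have Alexander gradings $0$, $-n$ and $0$. The Leibniz rule gives
\[
\d g_0=\scV^ng_1+\scU^n\bar g_1,\qquad\d g_1=\scU^ng_2.
\]
Define maps into $N=I^2\otimes\frm$ by
\[
\sigma(f_0)=g_0\otimes U,\qquad\sigma(f_1)=g_1\otimes\scV^n,\qquad\sigma(f_2)=g_2\otimes U,
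\]
and extend $\sigma$ so that it commutes with $\tau$. It is a chain map, because
\[
\d\sigma(f_0)=U(g_1\otimes\scV^n+\bar g_1\otimes\scU^n),\qquad\d\sigma(f_1)=g_2\otimes U^n=U^{n-1}\sigma(f_2).
\]

\emph{The map $\rho$.} Consider the following chains in $\cC\otimes\cC$:
\[
s_0=v\otimes\bar v,\qquad s_1=e\otimes v+v\otimes e,\qquad s_2=e\otimes e.
\]
They have Alexander gradings $0$, $n$ and $0$, and they satisfy
\begin{equation}\label{eq:box}
\d s_1=\scV^n(s_0+\bar s_0),\qquad\d\bar s_1=\scU^n(s_0+\bar s_0),\qquad\d s_2=\scU^ns_1+\scV^n\bar s_1.
\end{equation}
Given $\phi\in E'$, let $\phi'$ be its composite with the multiplication map $N\to\frm I^2$, and set
\[
\rho(\phi)=U^{-n^2}\left(\frac{\phi'(s_0)}{U}f_0+\frac{\phi'(\bar s_0)}{U}\bar f_0+\frac{\phi'(s_1)}{\scV^n}f_1+\frac{\phi'(\bar s_1)}{\scU^n}\bar f_1+\frac{\phi'(s_2)}{U}f_2\right).
\]
Since $\phi'$ preserves $A$, parts (i) and (ii) of Lemma~\ref{lem:ideals} show that all five coefficients lie in $\bF[U]$. The formula visibly commutes with $\tau$. By \eqref{eq:box}, both $\rho(\d\phi)$ and $\d\rho(\phi)$ are equal to
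\[
U^{-n^2}\phi'(s_0+\bar s_0)\,(f_1+\bar f_1)+U^{-n^2-1}\phi'(\scU^ns_1+\scV^n\bar s_1)\,f_2.
\]
Finally, $g_i(s_i)=m\bar m=U^{n^2}$ for $i=0,1,2$, while $g_0(\bar s_0)=g_1(\bar s_1)=0$. Therefore $\rho\sigma=\id$.
\end{proof}

\subsection{The correction terms}\label{subsec:corrections}

\begin{proof}[Proof of Proposition~\ref{prop:relations}]
We first prove the proposition with $\tau$ in place of $\iota$. Since $F$ is a bounded complex of free modules, composing with the quasi-isomorphism $\alpha$ is a bijection on homotopy classes of height-preserving chain maps out of $F$. So $\sigma$ lifts, up to homotopy, to a chain map $\tilde\sigma\colon F\to E$, and $\tau\tilde\sigma\simeq\tilde\sigma\tau$. With $\tilde\rho=\rho\alpha$ we have $\tilde\rho\tilde\sigma\simeq\id$. The homologies of $E$ and $F$ both have rank one, so $\tilde\sigma$, $\tilde\rho$ and their duals induce isomorphisms on $H_*/\Tors$. In particular, $H_k(E)$ is torsion for $k\ne0$.

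In $F$, the classes of $f_0$ and $f_1$ satisfy \ref{rel:a}. In the dual basis of $F^\vee$, the cycle $f_0^*$ generates $H_*/\Tors$, and
\[
\d f_1^*=U(f_0^*+\bar f_0^*),\qquad\d f_2^*=U^{n-1}(f_1^*+\bar f_1^*).
\]
So the classes of $f_0^*$ and $f_1^*$ satisfy \ref{rel:b}. By \ref{H:maps}, the classes
\[
w_0=[\tilde\sigma f_0],\qquad w_1=[\tilde\sigma f_1],\qquad x=[\tilde\rho^\vee f_0^*],\qquad y=[\tilde\rho^\vee f_1^*]
\]
satisfy \ref{rel:a} and \ref{rel:b} for $\tau$. Their heights are $0$, $-1$, $0$ and $1$, respectively.

We claim that the same classes work for $\iota=\tau+\epsilon$. Recall from \eqref{eq:epsilon} that $\epsilon$ lowers height by at least two. The same is true of its dual, which we also denote by $\epsilon$.

Since $E$ vanishes below height $-2$, we have $\epsilon w_1=0$. For the same reason $\epsilon w_0$ is represented by a cycle of $E$ of height $-2$, whose homology class is torsion. Thus $\omega w_0=(1+\tau)w_0+\epsilon w_0$ is still a tower class, and \ref{rel:a} holds.

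By Lemma~\ref{lem:module} and the universal coefficient theorem, $H_k(E^\vee)=0$ for $k\le-2$, and $U$ annihilates $H_{-1}(E^\vee)\cong\Ext^1_{\bF[U]}(H_0(E),\bF[U])$. The exact sequence
\[
H_k(E^\vee)\xrightarrow{\ \pi\ }\Hh_k(E^\vee)\longrightarrow H_{k-1}(E^\vee)
\]
now shows that $\Hh_k(E^\vee)=0$ for $k\le-2$, and that $\Hh_{-1}(E^\vee)\subseteq B_1$. Hence $\epsilon x=0$ and $\epsilon y\in B_1\subseteq B_{n-1}$, and \ref{rel:b} holds.
\end{proof}

\section{Tensor products of iota-complexes}\label{sec:tensor}

\subsection{A chain of submonoids of $\frI$}

\begin{define}
For $k\ge1$, define subsets $\frP_k,\frS_k\subseteq\frI$ as follows.
\begin{enumerate}
\item $[C]\in\frP_k$ if there is a tower class $x\in\Hh(C)$ with $\omega x\in B_k$.
\item $[C]\in\frS_k$ if there are a tower class $x\in\Hh(C)$ and a class $y\in\Hh(C)$ with $\omega x=\beta y$ and $\omega y\in B_k$.
\end{enumerate}
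\end{define}

By \ref{H:maps}, these conditions depend only on the local equivalence class of $C$. Since $\im\beta=B_1$, we have
\[
\frS_1\subseteq\frS_2\subseteq\frS_3\subseteq\cdots\subseteq\frP_1\subseteq\frP_2\subseteq\frP_3\subseteq\cdots.
\]
Taking $y=0$ shows that a complex with a tower class killed by $\omega$ lies in $\frS_1$. In particular $0\in\frS_1$.

\begin{lem}\label{lem:monoid}
Each $\frP_k$ and each $\frS_k$ is closed under addition.
\end{lem}

\begin{proof}
We use \ref{H:tensor} and the identities
\[
\omega(z\otimes z')=\omega z\otimes z'+\iota z\otimes\omega z'=\omega z\otimes\iota z'+z\otimes\omega z'.
\]
If $x$ and $x'$ are tower classes with $\omega x$ and $\omega x'$ in $B_k$, then $\omega(x\otimes x')\in B_k$. This settles $\frP_k$.

Suppose that $(x,y)$ and $(x',y')$ show that $C$ and $C'$ lie in $\frS_k$, and put $y''=y\otimes x'+\iota x\otimes y'$. Since $\beta$ kills tower classes,
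\[
\beta y''=\omega x\otimes x'+\iota x\otimes\omega x'=\omega(x\otimes x').
\]
Moreover,
\begin{align*}
\omega y''&=\omega y\otimes\iota x'+y\otimes\omega x'+\omega x\otimes y'+x\otimes\omega y'\\
&=\omega y\otimes\iota x'+\beta(y\otimes y')+x\otimes\omega y'.
\end{align*}
The outer terms lie in $B_k$, and the middle term lies in $B_1$. So $(x\otimes x',y'')$ shows that $C\otimes C'$ lies in $\frS_k$.
\end{proof}

\begin{lem}\label{lem:levels}
The classes $\pm X_i$ and $\pm h(Y_n)$ lie in this chain as follows.
\begin{enumerate}
\item $X_1$, all $-X_i$, and all $h(Y_n)$ with $n\ge3$ lie in $\frS_1$.
\item $X_i\in\frP_i\setminus\frP_{i-1}$ for $i\ge2$.
\item $-h(Y_n)\in\frS_{n-1}\setminus\frS_{n-2}$ for $n\ge3$.
\end{enumerate}
\end{lem}

\begin{proof}
In $\Hh(X_1)$ we have $\omega x=\beta y$ and $\omega y=0$. The tower class $x^*+\bar x^*$ of $X_i^\vee$ is killed by $\omega$, and so is the tower class $\omega w_0$ of Proposition~\ref{prop:relations}\ref{rel:a}. This proves (1).

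The only tower classes of $X_i$ are $x$ and $\bar x$, and $\omega$ sends both to $x+\bar x\neq0$. This class lies in $B_i$, whereas $B_{i-1}=0$. This proves (2).

Proposition~\ref{prop:relations}\ref{rel:b} says that $-h(Y_n)=[E^\vee]$ lies in $\frS_{n-1}$. Suppose that some pair $x,y\in\Hh(E^\vee)$ showed it to lie in $\frS_{n-2}$. By \ref{H:dual} and Proposition~\ref{prop:relations}\ref{rel:a},
\[
1=\langle x,\omega w_0\rangle=\langle\omega x,w_0\rangle=\langle\beta y,w_0\rangle=\langle y,\beta w_0\rangle=\langle y,\omega w_1\rangle=\langle\omega y,w_1\rangle.
\]
Represent $\omega y$ by a cycle $z\in E^\vee$ with $U^{n-2}z=\d z'$, and represent $w_1$ by a chain $w\in E$ with $\d w\in U^{n-1}E$. Then $U^{n-2}z(w)=z'(\d w)$ is divisible by $U^{n-1}$. Hence $\langle\omega y,w_1\rangle=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
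Suppose that a nontrivial linear combination of the $Y_n$ lies in $\Theta_{\SF}$. By Theorem~\ref{thm:DS}, there is a finite relation
\[
\sum_{n\ge3}k_n\,h(Y_n)+\sum_{i\ge1}\ell_i\,X_i=0
\]
in $\frI$, with some $k_n\ne0$. We single out a class $Z$ and a submonoid $\frM$ as follows.
\begin{itemize}
\item If $\ell_i\ne0$ for some $i\ge2$, take the largest such $i$, and put $Z=X_i$ and $\frM=\frP_{i-1}$.
\item Otherwise, take the largest $n$ with $k_n\ne0$, and put $Z=-h(Y_n)$ and $\frM=\frS_{n-2}$.
\end{itemize}
In both cases, Lemma~\ref{lem:levels} shows that $Z\notin\frM$, that $-Z\in\frM$, and that every other class occurring in the relation lies in $\frM\cap(-\frM)$. By Lemma~\ref{lem:monoid}, this intersection is a subgroup. The relation therefore gives $\ell Z\in\frM$ for some $\ell\ge1$. But then
\[
Z=\ell Z+(\ell-1)(-Z)\in\frM,
\]
which is a contradiction.
\end{proof}

\begin{thebibliography}{HHSZ22}

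\bibitem[BLZ22]{BLZ} M.~Borodzik, B.~Liu, and I.~Zemke, \emph{Lattice homology, formality, and plumbed L-space links}, arXiv:2210.15792.

\bibitem[DHST23]{DHST} I.~Dai, J.~Hom, M.~Stoffregen, and L.~Truong, \emph{An infinite-rank summand of the homology cobordism group}, Duke Math. J. \textbf{172} (2023). arXiv:1810.06145.

\bibitem[DM19]{DM} I.~Dai and C.~Manolescu, \emph{Involutive Heegaard Floer homology and plumbed three-manifolds}, J. Inst. Math. Jussieu \textbf{18} (2019), 1115--1155.

\bibitem[DMS23]{DMS} I.~Dai, A.~Mallick, and M.~Stoffregen, \emph{Equivariant knots and knot Floer homology}, J. Topol. \textbf{16} (2023). arXiv:2201.01875.

\bibitem[DS19]{DS} I.~Dai and M.~Stoffregen, \emph{On homology cobordism and local equivalence between plumbed manifolds}, Geom. Topol. \textbf{23} (2019), 865--924.

\bibitem[HHSZ20]{HHSZsurgery} K.~Hendricks, J.~Hom, M.~Stoffregen, and I.~Zemke, \emph{Surgery exact triangles in involutive Heegaard Floer homology}, arXiv:2011.00113.

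\bibitem[HHSZ22]{HHSZquotient} K.~Hendricks, J.~Hom, M.~Stoffregen, and I.~Zemke, \emph{On the quotient of the homology cobordism group by Seifert spaces}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022), 757--781.

\bibitem[HM17]{HM} K.~Hendricks and C.~Manolescu, \emph{Involutive Heegaard Floer homology}, Duke Math. J. \textbf{166} (2017), 1211--1299.

\bibitem[HMZ18]{HMZ} K.~Hendricks, C.~Manolescu, and I.~Zemke, \emph{A connected sum formula for involutive Heegaard Floer homology}, Selecta Math. \textbf{24} (2018), 1183--1245.

\bibitem[Hom14]{Hom} J.~Hom, \emph{The knot Floer complex and the smooth concordance group}, Comment. Math. Helv. \textbf{89} (2014), 537--570.

\bibitem[Lin17]{Lin} F.~Lin, \emph{The surgery exact triangle in $\mathrm{Pin}(2)$-monopole Floer homology}, Algebr. Geom. Topol. \textbf{17} (2017), 2915--2960.

\bibitem[Liv81]{Liv} C.~Livingston, \emph{Homology cobordisms of 3-manifolds, knot concordances, and prime knots}, Pacific J. Math. \textbf{94} (1981), 193--206.

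\bibitem[MNT26]{MNT} B.~Mares, Y.~Nozaki, and M.~Taniguchi, \emph{The homology cobordism group is not generated by graph homology $3$-spheres}, arXiv:2609.15415.

\bibitem[Mye83]{Myers} R.~Myers, \emph{Homology cobordisms, link concordances, and hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. \textbf{278} (1983), 271--288.

\bibitem[NST24]{NST} Y.~Nozaki, K.~Sato, and M.~Taniguchi, \emph{Filtered instanton Floer homology and the homology cobordism group}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[OS05]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem[Sto17]{Sto} M.~Stoffregen, \emph{Manolescu invariants of connected sums}, Proc. Lond. Math. Soc. \textbf{115} (2017), 1072--1117.

\bibitem[Zem19]{Zem} I.~Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. \textbf{119} (2019), 214--265.

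\end{thebibliography}

\end{document}
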